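\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\hm}{{\sf H}}
\newcommand{\tp}{{\sf T}}
\newcommand{\SINR}{{\rm SINR}}
\newcommand{\SNR}{{\rm SNR}}
\newcommand{\ev}{{\rm ev}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Fundamental Limits of Large Scale Fading Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adhikary, Ashikhmin and Marzetta found the optimal weights for Large Scale
Fading Decoding (LSFD) in a network of $L$ cells with $K$ users and $M$
antennas per cell, assuming reused orthogonal pilots and matched filtering
or zero-forcing at the base stations. We remove these assumptions and give
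the exact optimal SINR of linear LSFD. It is strictly larger than theirs for
every $M$. With pilots of length $K<M$, the largest possible loss relative
to linear network MIMO is exactly $\log(M/(M-K))$ bits per data symbol.

We then allow arbitrary signals and receivers. We determine the capacity
region of the uplink within a gap that, at bounded SNR, depends neither on
$M$ nor on the large scale fading coefficients. For $L\ge2$, coherence length
$T$, and almost all coefficients, the largest rate that can be given to all
users is $\min\{1-\frac1{2T},\frac T{2K}\}\log M+O(1)$, whereas linear LSFD
with $K$ pilots gives $(1-\frac KT)\log M+O(1)$. A nonlinear LSFD attains
this limit while forwarding fewer than $K$ complex numbers per base station
per channel use.
\end{abstract}

\section{Introduction}
Pilot contamination keeps the SINRs of a noncooperative massive MIMO system
bounded as the number $M$ of antennas grows \cite{Mar}. Large Scale Fading
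Decoding (LSFD) removes this ceiling \cite{AM}. Each base station (BS)
processes its own signals, and a controller combines the results using only
large scale fading coefficients. The main result of \cite{AAM} (Theorems 3
and 5, with a decentralized version in Theorem 6) gives the optimal weights
and SINRs at finite $M$, when all cells share $K$ orthogonal pilots and the
BSs use matched filtering or zero-forcing. Other pilot sets are left open
there, and closeness to network MIMO is observed only in simulations.

LSFD has since been studied for cell-free systems \cite{NAMR,BS} and
correlated fading \cite{CMB}. Miretti, Bj\"ornson and Gesbert \cite{MBG} used
team theory to show that local MMSE processing followed by statistical
combining is the best distributed linear scheme; see also \cite{Fu}. The
resulting SINRs involve expectations of random matrices. Bj\"ornson, Hoydis
and Sanguinetti \cite{BHS} obtained unbounded rates from linear independence
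of covariance matrices. These are achievability results, or optimality
results among linear receivers.

For point-to-point channels without channel knowledge, the growth of
capacity with $M$ is studied in \cite{GC}. Yang and Combes \cite{YC},
extending Clarke and Barron \cite{CB}, obtain
$\frac d2\log M+{\rm const}+o(1)$ for a single transmitter with bounded
inputs, given a regular one-to-one $d$-dimensional parametrization of the
output laws. In a network the encoders are separate, the natural
parametrization is singular, and the dimension itself has to be found.
Jacobian ranks also govern the different limit of high SNR \cite{KRDH,Xi}.
Sample covariances are used for activity detection in \cite{FHJC}, and
semi-blind identifiability is studied in \cite{FC}. We know of no earlier
characterization of the capacity region of the model of \cite{AAM}.

In this work we first evaluate the optimum of linear LSFD for arbitrary
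pilots (Theorem~\ref{t:lin}) and find its exact worst-case loss relative to
network MIMO (Theorem~\ref{t:gap}). The natural next question is whether
linear LSFD is also nearly optimal among \emph{all} schemes. Our main results
show that it is not, and identify the true limit. Theorem~\ref{t:cap} gives
the capacity region within a gap independent of $M$. Theorem~\ref{t:rank}
evaluates its growth for all $K,L,T$. Theorem~\ref{t:prot} shows that this
growth is attained within the LSFD architecture.

{\em Notation:} $^\tp$ and $^\hm$ denote transpose and Hermitian transpose,
$\bm e_u$ is a coordinate vector, and $t^+=\max(t,0)$. Logarithms are to base
2. The terms $O(1)$ are bounded in $M$ when all other parameters are fixed.

\section{System Model}
There are $L$ BSs with $M$ antennas each, and $N=KL$ single antenna users,
indexed by $u$ or by $(k,l)$. The channel from user $u$ to BS $j$ is
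$\bm g_{ju}\sim\CN(\bm0,\beta_{ju}\bm I_M)$. Channels are constant over a
block of $T$ symbols and independent across links and blocks. Their
realizations are not known in advance. If user $u$ sends
$\tilde{\bm x}_u\in\CC^T$, then BS $j$ receives
\begin{equation}\label{e:ch}
\bm Y_j=\sum_u\bm g_{ju}\tilde{\bm x}_u^\tp+\bm Z_j\in\CC^{M\times T},
\end{equation}
where $\bm Z_j$ has i.i.d.\ $\CN(0,1)$ entries. The large scale fading
coefficients $\beta_{ju}>0$ are fixed and known. Each codeword has average
power at most $Q$ per symbol, and we put $\SNR=Q\max_j\sum_u\beta_{ju}$.
A statement that holds for Lebesgue almost all $(\beta_{ju})$ holds with
probability one under independent log-normal shadowing, as in \cite{AAM}.

\section{Time Division Protocol with Arbitrary Pilots}
During the first $\tau$ symbols, $1\le\tau<T$, user $u$ sends row $u$ of an
arbitrary matrix $\bm\Phi\in\CC^{N\times\tau}$, and BS $j$ observes
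$\bm Y_j^p$. In each later symbol the user sends $\sqrt{q_u}s_u$, with
independent $s_u\sim\CN(0,1)$ and $q_u\le Q$. Define
$\bm B_j=\diag(\beta_{j1},\dots,\beta_{jN})$ and
\begin{gather*}
\bm\Psi_j=\bm I+\bm\Phi^\hm\bm B_j\bm\Phi,\qquad
\bm R_j=\bm Y_j^p\bm\Psi_j^{-1/2},\qquad
\hat{\bm C}_j=\bm\Psi_j^{-1/2}\bm\Phi^\hm\bm B_j\diag(\sqrt{q_u}),\\
\sigma_j^2=1+\sum_u\beta_{ju}q_u-\|\hat{\bm C}_j\|_F^2\ge1,\qquad
\bm C_j=\hat{\bm C}_j/\sigma_j .
\end{gather*}
The matrices $\bm R_j$ are independent, with i.i.d.\ $\CN(0,1)$ entries. The
MMSE estimate of $[\bm g_{j1},\dots,\bm g_{jN}]$ is
$\bm R_j\bm\Psi_j^{-1/2}\bm\Phi^\hm\bm B_j$, and the error is independent of
the pilot observations. Hence a received data vector, divided by
$\sigma_j$, is
\begin{equation}\label{e:y}
\bm y_j=\bm R_j\bm C_j\bm s+\bm w_j .
\end{equation}
Given all pilot observations, the $\bm w_j$ have zero mean and identity
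covariance, and are uncorrelated with each other and with $\bm s$.
Replacing $(\bm R_j,\bm C_j)$ by $(\bm R_j\bm U_j,\bm U_j^\hm\bm C_j)$ for a
suitable unitary $\bm U_j$, we assume that the rows $\bm c_{jk}^\hm$ of
$\bm C_j$ are orthogonal. Put $d_{jk}=\|\bm c_{jk}\|^2$ and
$\bm A_j=\bm C_j^\hm\bm R_j^\hm\bm R_j\bm C_j$.

Let $\Omega$ be the set of BSs that cooperate to decode user $u$. Sums over
$j$ in the next section run over $\Omega$. A \emph{linear LSFD} is any
estimate $\hat s_u=\sum_j\bm v_j^\hm\bm y_j$ in which $\bm v_j$ is a
square-integrable function of $\bm Y_j^p$ alone. As in \cite{AAM}, it achieves
the rate $(1-\tau/T)\log(1+\SINR_u)$ by the argument of \cite{HH}, where
\[
\SINR_u=\frac{|\EE[\hat s_us_u^*]|^2}{\EE|\hat s_u|^2-|\EE[\hat s_us_u^*]|^2}.
\]

\section{Optimal Linear LSFD}
\subsection{The Optimal SINR}
For a positive semidefinite $N\times N$ matrix $\bm A$, let
\begin{equation}\label{e:f}
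f_u(\bm A)=\frac1{[(\bm I+\bm A)^{-1}]_{uu}}-1
=\min_{\bm z:\,z_u=1}\left(\bm z^\hm\bm A\bm z+\|\bm z\|^2-1\right).
\end{equation}
Let $\bm r_1,\dots,\bm r_\tau$ be the columns of $\bm R_j$. When $d_{jk}>0$,
define the \emph{effective array gain} $\mu_{jk}$ by
\begin{equation}\label{e:mu}
\frac1{1+d_{jk}\mu_{jk}}=\EE\frac1{1+d_{jk}\gamma_{jk}},\qquad
\gamma_{jk}=\bm r_k^\hm\Big(\bm I+\sum_{i\ne k}d_{ji}\bm r_i\bm r_i^\hm\Big)^{-1}\bm r_k .
\end{equation}
Terms with $d_{jk}=0$ are omitted below. The gain is given by a single
integral. Indeed, let $\pi(z)=\prod_{i\ne k}(1+d_{ji}z)$, and let
$\pi_M(z)$ be the Taylor polynomial of $e^z\pi(z)$ of degree $M-1$. By
\cite{GSC}, $\Pr(\gamma_{jk}>z)=e^{-z}\pi_M(z)/\pi(z)$, so
\[
\frac{\mu_{jk}}{1+d_{jk}\mu_{jk}}
=\int_0^\infty\frac{e^{-z}\pi_M(z)}{\pi(z)(1+d_{jk}z)^2}\,{\rm d}z .
\]

\begin{thm}\label{t:lin}
For all $M$, $\bm\Phi$ and $\Omega$, the largest SINR of a linear LSFD is
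\begin{equation}\label{e:opt}
\SINR_u^*=f_u\Big(\sum_j\sum_k\mu_{jk}\bm c_{jk}\bm c_{jk}^\hm\Big).
\end{equation}
It is attained for all users at once with $\tau$ complex numbers forwarded
per BS and data symbol. Moreover,
\begin{equation}\label{e:mub}
\max\Big\{M-\tau,\ \frac M{1+\sum_id_{ji}}\Big\}<\mu_{jk}\le M .
\end{equation}
\end{thm}
\begin{proof}
The first step is the team MMSE argument of \cite{MBG}. Optimizing over a
common scalar factor shows that $1+\SINR_u^*$ is the reciprocal of the least
mean square error. With $\bm H_j=\bm R_j\bm C_j$, this error is
\[
\EE\Big\|\bm e_u-\sum_j\bm H_j^\hm\bm v_j\Big\|^2+\sum_j\EE\|\bm v_j\|^2 .
\]
Put $\bm m_j=\EE[\bm H_j^\hm\bm v_j]$. Since different BSs are independent,
the orthogonality principle says that the $\bm v_j$ are optimal if
\[
\bm v_j=\bm H_j(\bm I+\bm A_j)^{-1}\Big(\bm e_u-\sum_{i\ne j}\bm m_i\Big)
\quad\mbox{for all }j.
\]
Define $\bar{\bm A}_j=(\EE[(\bm I+\bm A_j)^{-1}])^{-1}-\bm I$ and
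$\bm a=(\bm I+\sum_j\bar{\bm A}_j)^{-1}\bm e_u$. The choice
$\bm v_j=\bm H_j(\bm I+\bm A_j)^{-1}(\bm I+\bar{\bm A}_j)\bm a$ has
$\bm m_j=\bar{\bm A}_j\bm a$ and satisfies these equations. Its error is
$1-\bm e_u^\hm\sum_j\bm m_j=a_u$, so $\SINR_u^*=f_u(\sum_j\bar{\bm A}_j)$.
It suffices for BS $j$ to forward the vector
$(\bm I+\bm R_j^\hm\bm R_j\bm C_j\bm C_j^\hm)^{-1}\bm R_j^\hm\bm y_j\in\CC^\tau$.

The matrix $\bm A_j$ vanishes on the orthogonal complement of the
$\bm c_{jk}$. In the orthonormal system $\bm c_{jk}/\sqrt{d_{jk}}$ its entries
are $\sqrt{d_{jk}d_{ji}}\,\bm r_k^\hm\bm r_i$. By the Schur complement
formula, $(\bm I+\bm A_j)^{-1}$ has diagonal entries
$1/(1+d_{jk}\gamma_{jk})$ in this system. Its off-diagonal entries have zero
mean, because changing the sign of one $\bm r_k$ preserves the law. Thus
$\bar{\bm A}_j=\sum_k\mu_{jk}\bm c_{jk}\bm c_{jk}^\hm$, proving (\ref{e:opt}).

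For (\ref{e:mub}), write $d,\gamma,\mu$ for $d_{jk},\gamma_{jk},\mu_{jk}$.
Jensen's inequality gives $\mu\le\EE\gamma\le M$. Let $\gamma_\infty$ be the
squared distance from $\bm r_k$ to the span of the other columns. Then
$\gamma\ge\gamma_\infty$, and for $M>\tau$ this distance has the
Gamma$(M-\tau+1)$ law, so $\EE[1/\gamma_\infty]=1/(M-\tau)$. Applying Jensen's
inequality to $1/\gamma$ and the strictly concave function $t/(t+d)$ gives
$\mu>M-\tau$. For $M\le\tau$ this bound is trivial. Finally,
\[
\frac1{1+d\gamma}=\min_{\bm v}\Big\{|1-\sqrt d\,\bm v^\hm\bm r_k|^2
+\|\bm v\|^2+\sum_{i\ne k}d_{ji}|\bm v^\hm\bm r_i|^2\Big\}.
\]
For $\bm v=\alpha\bm r_k$, the expression in braces has mean
$1-2\alpha\sqrt dM+\alpha^2(dM^2+M(1+\sum_id_{ji}))$. Its minimum over
$\alpha$ is $(1+dM/(1+\sum_id_{ji}))^{-1}$, attained at some $\alpha>0$. The
true minimizer satisfies $\sqrt d\,\bm v^\hm\bm r_k<1$, which $\alpha\bm r_k$
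violates with positive probability. This gives the last strict inequality.
\end{proof}

Suppose now that user $(k,l)$ sends the $k^{\rm th}$ of $K$ orthonormal
pilots with power $p_{kl}>0$, and that all $q_{kl}>0$. The rows of $\bm C_j$
then have disjoint supports. With
$\bm\beta_{kn}=(\beta_{jkn}:j\in\Omega)^\tp$, the matrix inversion lemma
turns (\ref{e:opt}) into
\begin{gather*}
\SINR_{kl}^*=Mp_{kl}q_{kl}\,\bm\beta_{kl}^\tp\Big(M\sum_{n\ne l}p_{kn}q_{kn}
\bm\beta_{kn}\bm\beta_{kn}^\tp+\diag(\lambda_{jk}:j\in\Omega)\Big)^{-1}\bm\beta_{kl},\\
\lambda_{jk}=\frac{M\sigma_j^2}{\mu_{jk}}\Big(1+\sum_n\beta_{jkn}p_{kn}\Big).
\end{gather*}
The matched filtering and zero-forcing SINRs of \cite{AAM} are this formula
with $\mu_{jk}$ replaced by $M/(1+\sum_id_{ji})$ and $M-K$, respectively. By
(\ref{e:mub}), both are strictly smaller, for every user.

\subsection{Comparison with Network MIMO}
A linear network MIMO receiver lets each $\bm v_j$ depend on all pilot
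observations. By (\ref{e:y}), its best conditional SINR is
$\SINR_u^{\rm net}=f_u(\sum_j\bm A_j)$, and its rate per data symbol is
$\EE\log(1+\SINR_u^{\rm net})$.

\begin{thm}\label{t:gap}
If $M>\tau$, then for all networks, pilots and powers,
\[
\SINR_u^*\ge\Big(1-\frac\tau M\Big)\EE[\SINR_u^{\rm net}],\qquad
\EE\log(1+\SINR_u^{\rm net})-\log(1+\SINR_u^*)\le\log\frac M{M-\tau}.
\]
With $\tau=K$ reused orthogonal pilots, the supremum of this difference over
networks and powers equals $\log(M/(M-K))$ if $M>K$, and is infinite if $M\le K$.
\end{thm}
\begin{proof}
By (\ref{e:f}), $f_u$ is monotone and concave, and
$f_u(\alpha\bm A)\ge\alpha f_u(\bm A)$ for $0\le\alpha\le1$. Put
$\bm G=\sum_j\bm C_j^\hm\bm C_j$. Then (\ref{e:mub}) gives
\[
\EE[\SINR_u^{\rm net}]\le f_u(M\bm G)\le\frac M{M-\tau}f_u((M-\tau)\bm G)
\le\frac M{M-\tau}\SINR_u^* .
\]
The rate bound follows by concavity of the logarithm.

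For sharpness, let all BSs cooperate. Let the $K$ users of one cell have
$\beta_{ju}=1$ for all $j$ and data power $q$, and let the other users be
silent. As the pilot power tends to infinity,
$\bm C_j\to\sqrt q\,[\bm I_K\ \bm0]$, and both rates are continuous in the
$\bm C_j$. In the limit, $\SINR_u^*=Lq\mu(q)$, where $\mu(q)$ is defined by
(\ref{e:mu}) with all $d_{ji}=q$. For fixed $\epsilon>0$, Chebyshev's
inequality gives $\sum_j\bm R_j^\hm\bm R_j\succeq(1-\epsilon)LM\bm I$ with
probability $1-O(1/L)$. On this event
$\SINR_u^{\rm net}\ge(1-\epsilon)LMq$. Letting $L\to\infty$ and
$\epsilon\to0$, we see that the supremum is at least $\log(M/\mu(q))$. Finally,
\[
\mu(q)=\Big(\EE\frac1{q^{-1}+\gamma}\Big)^{-1}-q^{-1}
\longrightarrow\frac1{\EE[1/\gamma_\infty]}=(M-K)^+\qquad(q\to\infty)
\]
by monotone convergence.
\end{proof}

The upper bound uses only $\mu_{jk}\ge M-\tau$, so it also holds for
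zero-forcing. For $M=100$ and $K=5$ it is below $0.075$ bit. This explains the
coinciding curves in \cite{AAM}.

\begin{rem}\label{r:lin}
Hadamard's inequality applied to $(\bm I+\bm A)^{-1}$ gives
$\sum_u\log(1+f_u(\bm A))\le\log\det(\bm I+\bm A)$. The matrix
$\sum_j\bm A_j$ has rank at most $L\min(K,\tau)$ and expected trace at most
$ML\,\SNR$. Hence, for any pilots, the smallest of the above linear rates is
at most $(1-\tau/T)\min(1,\tau/K)\log M+O(1)$, even with network MIMO.
The coefficient is at most $1-K/T$ if $2K\le T$, and at most $T/(4K)$ otherwise.
\end{rem}

\section{Nonlinear LSFD and the Capacity Region}
We now allow arbitrary codes over many blocks of (\ref{e:ch}), and a
receiver that sees all of $\bm Y_1,\dots,\bm Y_L$. Rates are in bits per
channel use.

\subsection{Capacity within a Constant Gap}
Write $\tilde{\bm x}_u=\sqrt{Q/2}\,\bm x_u$. Let $\mathcal X$ be the cube in
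which the real and imaginary parts of all entries of
$\bm x=(\bm x_1,\dots,\bm x_N)$ lie in $[-1,1]$. Inputs in $\mathcal X$ meet
the power constraint in every symbol. Given $\bm x$, the transposed rows of
$\bm Y_j$ are i.i.d.\ $\CN(\bm0,\bm I+\bm F_j(\bm x))$, where
\[
\bm F_j(\bm x)=\frac Q2\sum_u\beta_{ju}\bm x_u\bm x_u^\hm .
\]
Thus the statistic
\begin{equation}\label{e:gram}
\bm\Gamma_j=\frac1M\bm Y_j^\tp\bm Y_j^*-\bm I
\end{equation}
is an unbiased estimate of $\bm F_j(\bm x)$. It is sufficient (cf.\
\cite{MH}), and its size does not depend on $M$.

We identify a Hermitian matrix with its $T^2$ real coordinates: its diagonal
entries and the real and imaginary parts of the entries above the diagonal.
A product of two jointly circular Gaussian variables $a,b$ satisfies
${\rm Var}(ab^*)=\EE|a|^2\,\EE|b|^2$. So for $\bm x\in\mathcal X$,
\begin{equation}\label{e:var}
\mbox{each coordinate of $\bm\Gamma_j$ has variance at most }(1+\SNR)^2/M .
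\end{equation}
Let $\bm J(\bm x)$ be the real $LT^2\times2NT$ Jacobian of
$\bm F=(\bm F_1,\dots,\bm F_L)$. For a set $S$ of users, let $\bm J_S$ consist
of their columns; it depends only on $\bm x_S$. Define
\[
r_M(S)=\frac1{2T}\,\EE\log\det\big(\bm I+M\bm J_S\bm J_S^\tp\big),
\qquad\bm x\mbox{ uniform on }\mathcal X .
\]

\begin{thm}\label{t:cap}
There is a constant $c$, depending only on $K,L,T$, such that the following
holds for all $M\ge1$, all $Q$, and all $(\beta_{ju})$.
\begin{enumerate}
\item Every achievable rate vector satisfies
$\sum_{u\in S}R_u\le r_M(S)+c$ for all $S$.
\item If $R_u\ge0$ and $\sum_{u\in S}R_u\le r_M(S)$ for all $S$, then the rates
$(R_u-\Delta)^+$ are achievable, where $\Delta=c+LT\log(1+\SNR)$. The
controller needs only the $\bm\Gamma_j$ and the large scale fading coefficients.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{a:cap}.
\end{proof}

\subsection{Growth with the Number of Antennas}
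Let $\rho(S)=\max_{\bm x}{\rm rank}\,\bm J_S(\bm x)$. By the Cauchy--Binet
formula, $\det(\bm I+M\bm J_S\bm J_S^\tp)$ is a polynomial in $M$ of degree
$\rho(S)$. Its coefficients are sums of squares of minors. The logarithm of
the absolute value of a nonzero polynomial is integrable on $\mathcal X$ (see
(\ref{e:remez})), so for every $(\beta_{ju})$,
\begin{equation}\label{e:pre}
r_M(S)=\frac{\rho(S)}{2T}\log M+O(1).
\end{equation}
A user contributes at most $2T-1$ to the rank, since the phase of $\bm x_u$
does not affect $\bm F$. A BS contributes at most $T^2$. With two or more
BSs, these are almost surely the only restrictions.

\begin{thm}\label{t:rank}
For almost all $(\beta_{ju})$ the following holds. For any $\ell$ BSs and
any $n$ users, the submatrix of $\bm J(\bm x)$ formed by their rows and
columns has, for almost all $\bm x$, rank
\[
\min\{n(2T-1),\ \ell T^2\}\quad\mbox{if }\ell\ge2,\qquad\qquad
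T^2-((T-n)^+)^2\quad\mbox{if }\ell=1 .
\]
\end{thm}
\begin{proof}
See Appendix \ref{a:rank}.
\end{proof}

Combining Theorems \ref{t:cap} and \ref{t:rank} with (\ref{e:pre}), we obtain
the following.

\begin{cor}\label{c:main}
For $L\ge2$ and almost all $(\beta_{ju})$, the capacity region is within
$O(1)$ of the set of nonnegative rate vectors with
\[
\sum_{u\in S}R_u\le\min\Big\{|S|\Big(1-\frac1{2T}\Big),\ \frac{LT}2\Big\}\log M
\qquad\mbox{for all }S .
\]
In particular, the largest rate that can be given to all users is
\[
\min\Big\{1-\frac1{2T},\ \frac T{2K}\Big\}\log M+O(1).
\]
\end{cor}

If $2K\le T$, lack of channel knowledge therefore costs half a symbol per
block, instead of the $K$ symbols of Remark~\ref{r:lin}. If $2K>T$, the
coefficient of $\log M$ is at least twice that of any linear scheme covered by
the remark. For $K=5$ and $T=10$ it rises from $0.5$ to $0.95$.

\subsection{Nonlinear LSFD with Single-User Decoders}
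The proof of Theorem~\ref{t:cap} uses joint decoding. The following protocol
first estimates the transmitted symbols and then decodes the users
separately, as linear LSFD does. It is specified by a point $\bm x^0$ in the
interior of $\mathcal X$, a small $\delta>0$, and a nonsingular square
submatrix $\bm J_0$ of $\bm J(\bm x^0)$.

\medskip\noindent{\bf Nonlinear LSFD}
\begin{enumerate}
\item User $u$ starts from $\bm x_u^0$ and adds data symbols $\bm\xi_u$, each
in $[-\delta,\delta]$, to those of its real coordinates that are columns of $\bm J_0$.
\item BS $j$ forwards those coordinates of $\bm\Gamma_j$ that are rows of $\bm J_0$.
\item Let $\hat{\bm f}$ be the forwarded vector and $\bm f(\bm\xi)$ the
corresponding coordinates of $\bm F$. The controller finds $\hat{\bm\xi}$
minimizing $\|\hat{\bm f}-\bm f(\bm\xi)\|$ over the cube of data symbols.
\item The message of user $u$ is decoded from the sequence of $\hat{\bm\xi}_u$.
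\end{enumerate}
\noindent{\bf The end.}

\begin{thm}\label{t:prot}
Let $L\ge2$, and let $(\beta_{ju})$ be as in Theorem~\ref{t:rank}. If
$\nu_u\ge0$ and $\sum_{u\in S}\nu_u\le\rho(S)$ for all $S$, then time sharing
between instances of this protocol achieves
$R_u\ge\frac{\nu_u}{2T}\log M-O(1)$ for all $u$. Each BS forwards at most
$K(2T-1)$ real numbers per block.
\end{thm}
\begin{proof}
Choose $\bm x^0$ at which all ranks in Theorem~\ref{t:rank} are attained.
Order the users, and choose a column basis of $\bm J(\bm x^0)$ greedily in this
order. If $S_i$ consists of the first $i$ users, the $i^{\rm th}$ user gets
$n_u=\rho(S_i)-\rho(S_{i-1})$ columns. By Edmonds' description of
polymatroids \cite{Sch}, $(\nu_u)$ is dominated by a convex combination of
these vectors $(n_u)$. So it suffices to treat one ordering.

We need a row basis with at most $K(2T-1)$ rows from each BS. If $2K>T$, then
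$T^2\le K(2T-1)$ and any row basis will do. Let $2K\le T$. The total rank is
then $LK(2T-1)$. By Theorem~\ref{t:rank}, the rows of any $\ell$ BSs have rank
at least $\ell K(2T-1)$. For $\ell=1$ this uses $N\ge2K$ and
$T^2-(T-2K)^2\ge2KT$. Rado's theorem \cite{Sch} says that a family of sets of
vectors has linearly independent representatives if any $i$ of the sets span
dimension at least $i$. Apply it to $K(2T-1)$ copies of the row set of each
BS. This gives the required basis.

A row basis and a column basis meet in a nonsingular submatrix $\bm J_0$. Let
$\sigma$ be its least singular value. Choose $\delta$ so that the inputs stay
in $\mathcal X$ and the Jacobian of $\bm f$ stays within $\sigma/2$ of $\bm J_0$
in operator norm. Then
$\|\bm f(\bm\xi)-\bm f(\bm\xi')\|\ge\frac\sigma2\|\bm\xi-\bm\xi'\|$, and hence
\[
\|\hat{\bm\xi}-\bm\xi\|\le\frac4\sigma\|\hat{\bm f}-\bm f(\bm\xi)\| .
\]
By (\ref{e:var}), $\EE\|\hat{\bm\xi}-\bm\xi\|^2=O(1/M)$. For independent
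uniform symbols, the Gaussian maximum entropy bound gives
\[
I(\bm\xi_u;\hat{\bm\xi}_u)\ge h(\bm\xi_u)-h(\bm\xi_u-\hat{\bm\xi}_u)
\ge\frac{n_u}2\log M-O(1).
\]
Independent random codebooks achieve these rates per block.
\end{proof}

\section{Conclusion}
Among linear receivers, LSFD loses at most $\log(M/(M-\tau))$ bits per data
symbol, and this bound is sharp. Among all schemes, linear LSFD loses a
constant fraction of the capacity as $M$ grows. A nonlinear LSFD recovers this
fraction with fewer than $K$ complex numbers per BS per channel use.

We have not optimized the constants in Theorems \ref{t:cap} and \ref{t:prot},
and we do not claim that the nonlinear protocol beats (\ref{e:opt}) at a
particular size such as $M=100$. The gap in Theorem~\ref{t:cap} also grows
with the SNR. A gap that is uniform in the SNR as well remains open.

\section{Appendix}
\subsection{Proof of Theorem \ref{t:cap}}\label{a:cap}
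Here $c$ denotes constants that depend only on dimensions and degrees. We use
two known facts.

First, if $p\ne0$ is a real polynomial of degree at most $D$ and $\bm x$ is
uniform on a cube in $\RR^n$, then
$\Pr(|p(\bm x)|\le t\sup|p|)\le4nt^{1/D}$, with the supremum taken over the
cube \cite{BG}. Integrating gives
\begin{equation}\label{e:remez}
\EE\log|p(\bm x)|\ge\log\sup|p|-c .
\end{equation}
Second, a semialgebraic subset of $[-1,1]^n$ of dimension at most $m$ has
$m$-dimensional Hausdorff measure bounded in terms of $n$ and the number and
degrees of the polynomials that describe it \cite[Ch.~5]{YoC}.

The next lemma is a covering bound of the type developed in \cite{YoC}.

\begin{lem}\label{l:net}
Let $\bm\varphi:\RR^n\to\RR^m$ be a polynomial map of degree at most two, with
Jacobian $\bm D$, and let $\epsilon>0$. The image of $[-1,1]^n$ contains a
set of at most
\[
c\sup_{[-1,1]^n}\det(\bm I+\epsilon^{-2}\bm D\bm D^\tp)^{1/2}
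\]
points such that every point of the image is within $2\epsilon$ of one of
them in the maximum norm.
\end{lem}
\begin{proof}
Let $\bm\psi(\bm x,\bm z)=\bm\varphi(\bm x)+\epsilon\bm z$ on $[-1,1]^{n+m}$,
and let $E$ be its image. Let $B$ consist of the lexicographically smallest
point of each nonempty fiber of $\bm\psi$. By quantifier elimination, $B$ is
semialgebraic, of complexity bounded independently of the coefficients of
$\bm\psi$. The map $\bm\psi:B\to E$ is a semialgebraic bijection, so
$\dim B\le m$. The second fact and the area formula give
\[
{\rm vol}(E)\le c\sup\det(\epsilon^2\bm I+\bm D\bm D^\tp)^{1/2}.
\]
Take a maximal subset of $\bm\varphi([-1,1]^n)$ with pairwise distances
greater than $2\epsilon$. The cubes of side $2\epsilon$ centered at its points
are disjoint and lie in $E$. Comparing volumes proves the lemma.
\end{proof}

Fix $S$ and put $W=\sup_{\mathcal X}\det(\bm I+M\bm J_S\bm J_S^\tp)$. By
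(\ref{e:remez}),
\begin{equation}\label{e:W}
T\,r_M(S)\le\tfrac12\log W\le T\,r_M(S)+c .
\end{equation}

{\em Converse.} Consider any input law. Let $\kappa$ be the least positive
integer such that all real coordinates of $\bm x_S$ have modulus at most
$\sqrt\kappa$. Then $\kappa\le1+\|\bm x_S\|^2$. The contribution
$\bm\theta=\bm F(\bm x_S,\bm0)$ of the users in $S$ lies in the image of the
unit cube under $\kappa\bm F(\cdot,\bm0)$. Apply Lemma~\ref{l:net} to this map
with $\epsilon=M^{-1/2}$. It gives an approximation $\hat{\bm\theta}$ that takes
at most $c\kappa^{LT^2}\sqrt W$ values for given $\kappa$. Its components are
positive semidefinite, and
$\sum_j\|\bm\theta_j-\hat{\bm\theta}_j\|_F^2\le c/M$. Comparison with the law
$2^{-i}$ on the positive integers gives $H(\kappa)\le\EE\kappa$. Therefore
\[
H(\kappa,\hat{\bm\theta})\le\tfrac12\log W+c(1+\EE\|\bm x_S\|^2).
\]

For $\bm\Sigma,\bm\Sigma'\succeq\bm I$, the sum of the two relative entropies
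between $\CN(\bm0,\bm\Sigma)$ and $\CN(\bm0,\bm\Sigma')$ is, in nats,
\[
\tr\big[\bm\Sigma'^{-1}(\bm\Sigma-\bm\Sigma')\bm\Sigma^{-1}(\bm\Sigma-\bm\Sigma')\big]
\le\|\bm\Sigma-\bm\Sigma'\|_F^2 .
\]
Summing over all antennas, the law of $\bm Y=(\bm Y_j)$ given $\bm x$ has
relative entropy at most $c$ from the law obtained on replacing $\bm\theta$
by $\hat{\bm\theta}$. The latter depends only on $\hat{\bm\theta}$ and
$\bm x_{S^c}$. Hence
$I(\bm x_S;\bm Y\mid\bm x_{S^c},\kappa,\hat{\bm\theta})\le c$, and
\[
I(\bm x_S;\bm Y\mid\bm x_{S^c})\le T\,r_M(S)+c(1+\EE\|\bm x_S\|^2).
\]
By Fano's inequality, $T\sum_{u\in S}R_u$ is at most the average of these
informations over the blocks of a code, up to a vanishing term \cite{EK}. The
average of $\EE\|\bm x_S\|^2$ is at most $2T|S|$. This proves part 1.

{\em Achievability.} Let $\bm x$ be uniform on $\mathcal X$. The determinant
defining $W$ is the sum of $M^kp(\bm x)^2$ over all $k\times k$ minors $p$ of
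$\bm J_S$, $k\ge0$. So one of them satisfies $M^k\sup p^2\ge W/c$. We claim that
\begin{equation}\label{e:ach}
I(\bm x_S;\bm\Gamma\mid\bm x_{S^c})\ge\tfrac12\log W-LT^2\log(1+\SNR)-c .
\end{equation}
This is trivial if $k=0$. Otherwise let $\bm\xi$ be the $k$ input coordinates
of the minor, and $\bm\zeta$ all other input coordinates. Let $\bm f$ and
$\hat{\bm f}$ be the coordinates of $\bm F$ and $\bm\Gamma$ in its $k$ rows.

We use B\'ezout's theorem in the manner of \cite{KRDH}. For fixed
$\bm\zeta$, the map $\bm\xi\mapsto\bm f$ is quadratic, so each value has at
most $2^k$ preimages with $p\ne0$. Numbering them lexicographically splits
$\{p\ne0\}$, which has full measure, into at most $2^k$ Borel sets on which the
map is injective. If $i$ is the index of the set containing $\bm\xi$, then
\[
h(\bm f\mid\bm\zeta)\ge h(\bm f\mid\bm\zeta,i)
=h(\bm\xi\mid\bm\zeta,i)+\EE\log|p|\ge\EE\log|p|,
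\]
because $h(\bm\xi\mid\bm\zeta)=k$ and $H(i)\le k$. By (\ref{e:var}),
\begin{align*}
I(\bm x_S;\bm\Gamma\mid\bm x_{S^c})&\ge I(\bm f;\hat{\bm f}\mid\bm\zeta)
\ge h(\bm f\mid\bm\zeta)-h(\bm f-\hat{\bm f})\\
&\ge\EE\log|p|+\frac k2\log\frac M{2\pi e(1+\SNR)^2}.
\end{align*}
Now (\ref{e:remez}) and $k\le LT^2$ give (\ref{e:ach}).

By (\ref{e:W}), $\frac1TI(\bm x_S;\bm\Gamma\mid\bm x_{S^c})\ge r_M(S)-\Delta$
for every $S$. Given $S$, put $S'=\{u\in S:R_u>\Delta\}$. If $S'$ is nonempty,
\[
\sum_{u\in S}(R_u-\Delta)^+\le r_M(S')-\Delta
\le\tfrac1TI(\bm x_S;\bm\Gamma\mid\bm x_{S^c}),
\]
since for independent inputs this information increases with the set. If
$S'$ is empty, the left side is zero. The multiple access coding theorem
\cite{EK} proves part 2. \qed

\subsection{Proof of Theorem \ref{t:rank}}\label{a:rank}
We first solve a complex version of the problem. Specializing points to
subspaces, as we do below, is a standard method for secant varieties
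\cite{AOP}. Our problem differs in that one of the three tensor factors is
known and is not differentiated.

Call a triple $(\bm b,\bm x,\bm y)\in\CC^\ell\times\CC^T\times\CC^T$ with
$\bm x,\bm y\ne\bm0$ a \emph{user}. For a linear map
$\bm P:\CC^\ell\to\CC^{T\times T}$, its \emph{evaluation} at this user is
\[
\ev(\bm P)=\big(\bm P(\bm b)\bm x,\ \bm P(\bm b)^\tp\bm y\big)\in
X(\bm x,\bm y):=\{(\bm v,\bm w):\bm y^\tp\bm v=\bm x^\tp\bm w\}.
\]
The space $X(\bm x,\bm y)$ has dimension $2T-1$. The \emph{kernel} of a list of
users is the space of $\bm P$ on which all their evaluations vanish. Let
$a_\ell(n)$ be the least dimension of the kernel of $n$ users. It is attained
for generic users, that is, on a nonempty Zariski open set.

\begin{lem}\label{l:a}
For $\ell=0$ and for all $\ell\ge2$, we have
$a_\ell(n)=(\ell T^2-n(2T-1))^+$.
\end{lem}
\begin{proof}
A user lowers the dimension by at most $2T-1$. This gives the inequality
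$\ge$, so one example proves equality. For the same reason, equality at an
$n$ with $n(2T-1)\le\ell T^2$ implies equality at all smaller $n$. Also, if
$a_\ell(n)=0$, then equality holds at all larger $n$. The case $\ell=0$ is
trivial. We pass from $\ell$ to $\ell+2$, and then treat $\ell=3$.

{\em From $\ell$ to $\ell+2$.} Write $\ell T^2=m(2T-1)+a$ with
$0\le a\le2T-2$. By hypothesis, there are $m$ users with kernel $U$ of
dimension $a$, and a further user $(\bm b',\bm x,\bm y)$ whose evaluation is
injective on $U$. Choose $T$ generic elements $(\bm v_i,\bm w_i)$ of
$X(\bm x,\bm y)$, with span $V$. Then
\[
\dim(\ev(U)+V)=\min\{a+T,\ 2T-1\}.
\]
Moreover, $(\bm v_i)$ and $(\bm w_i)$ are bases of $\CC^T$, and
$\bm y^\tp\bm v_i\ne0$. Let $(\bm y_i)$ and $(\bm x_i)$ be the respective dual
bases. Take pairwise independent $\bm b_0,\dots,\bm b_T\in\CC^2$, and nonzero
linear forms $\lambda_i$ on $\CC^2$ with $\lambda_i(\bm b_i)=0$.

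Any linear map on $\CC^2$ can be written as
$\sum_{i,k}p_{ik}(\bm b)\bm v_i\bm w_k^\tp$ with linear forms $p_{ik}$. The $T$
users $(\bm b_i,\bm x_i,\bm y_i)$ impose
$p_{ik}(\bm b_i)=p_{ik}(\bm b_k)=0$. Their kernel $U'$ therefore has the basis
$\lambda_i(\bm b)\bm v_i\bm w_i^\tp$, $i=1,\dots,T$. Evaluating the
$i^{\rm th}$ element at $(\bm b_0,\bm x,\bm y)$ gives
$\lambda_i(\bm b_0)(\bm y^\tp\bm v_i)(\bm v_i,\bm w_i)$. So this evaluation maps
$U'$ isomorphically onto $V$.

In $\CC^{\ell+2}=\CC^\ell\oplus\CC^2$, place the $m$ old users in the first
summand and the $T$ new ones in the second. Their kernel is $U\oplus U'$, of
dimension $a+T$. Adding the user $((\bm b',\bm b_0),\bm x,\bm y)$ leaves
dimension $(a+T-(2T-1))^+$. Adding instead the two users
$((\bm b',\bm0),\bm x,\bm y)$ and $((\bm0,\bm b_0),\bm x,\bm y)$ leaves
dimension zero. Since $(\ell+2)T^2-(m+T)(2T-1)=a+T$, equality holds at $m+T$,
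$m+T+1$ and $m+T+2$, and hence at every $n$.

{\em The case $\ell=3$.} Let $h=\lfloor T/2\rfloor$. Split the coordinates of
$\CC^T$ into blocks $1,\dots,h$ of size two and, if $T$ is odd, a block $0$ of
size one. To each block $i\ge1$ assign three users with $\bm x,\bm y$
supported in that block. To block $0$ assign $n_0\in\{1,2\}$ such users.
Choose all users generically subject to these supports. The conditions
separate over the blocks $\bm P_{ik}$ of $\bm P$: users of block $k$ impose
$\bm P_{ik}(\bm b)\bm x=\bm0$, and users of block $i$ impose
$\bm y^\tp\bm P_{ik}(\bm b)=\bm0$. For $\bm x\in\CC^2$, write
$\bm x^\perp=(x_2,-x_1)^\tp$.

(a) For $i\ge1$, a user of block $i$ forces $\bm P_{ii}(\bm b)$ to be a multiple of
$\bm y^\perp(\bm x^\perp)^\tp$. The three vectors $\bm b$ form a basis, so the
solution space has dimension three. A generic fourth $\bm b$ is a combination
of these three with nonzero coefficients, and four generic rank one
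$2\times2$ matrices are independent. Hence evaluation at a generic fourth user
is injective on the solution space. It is therefore onto the
three-dimensional space $X$ of that user.

(b) For distinct $i,k\ge1$, we have $\bm P_{ik}=\bm0$. To see this, change
coordinates so that the users of block $k$ have $\bm b_u=\bm e_u$,
$u=1,2,3$. Then $\bm P_{ik}(\bm b)=\sum_ub(u)\,\bm p_u(\bm x_u^\perp)^\tp$ for
some $\bm p_u\in\CC^2$. Let the users of block $i$ have vectors $\bm b'_v$ and
$\bm y_v$. Let $\sum_u\alpha_u\bm x_u^\perp=\bm0$ and
$\sum_v\alpha'_v\bm y_v=\bm0$ be the linear relations, which are unique up to
scale and have nonzero coefficients. The remaining conditions say that
\[
\bm y_v^\tp\bm p_u=t_v\alpha_u/b'_v(u)
\]
for some scalars $t_v$. Thus $\sum_v\alpha'_vt_v/b'_v(u)=0$ for each $u$. The
generic matrix $(1/b'_v(u))$ is invertible, so all $t_v$, and hence all
$\bm p_u$, vanish.

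(c) For $i\ge1$, the map $\bm P_{i0}:\CC^3\to\CC^2$ vanishes at the $n_0$ vectors
$\bm b$ of block $0$. It is also subject to three generic rank one conditions
from block $i$. If $n_0=1$, these are independent conditions on a space of
dimension four, leaving dimension one. If $n_0=2$, they leave dimension zero.
The same holds for $\bm P_{0i}$. Finally, $\bm P_{00}$ ranges over a space of
dimension $3-n_0$.

If $T=2h$, the $3h$ users have a kernel of dimension $3h=3T^2-3h(2T-1)$. It
consists of block diagonal maps. By (a), one more generic user reduces it to
zero. This proves the lemma for even $T$.

Let $T=2h+1$. With $n_0=2$, the kernel of the $3h+2$ users is again block
diagonal, and one more generic user reduces it to zero. So $a_3(3h+3)=0$.
With $n_0=1$, the kernel of the $3h+1$ users has dimension $3h+2h+2=5h+2$.
Evaluate it at a generic user $(\bm b,\bm x,\bm y)$, and denote block
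components by subscripts. For $i\ge1$,
\[
\bm v_i=\bm P_{ii}(\bm b)\bm x_i+\bm P_{i0}(\bm b)x_0,\qquad
\bm w_i=\bm P_{ii}(\bm b)^\tp\bm y_i+\bm P_{0i}(\bm b)^\tp y_0 .
\]
By (a), varying $\bm P_{ii}$ gives all pairs with
$\bm y_i^\tp\bm v_i=\bm x_i^\tp\bm w_i$. A nonzero $\bm P_{i0}$ gives a pair
that violates this equation. Hence all pairs $(\bm v_i,\bm w_i)$, $i\ge1$, can
be prescribed independently. Varying $\bm P_{00}$ then changes $v_0$ without
changing them. The evaluation thus has rank $4h+1=2T-1$, and
\[
a_3(3h+2)\le h+1=3T^2-(3h+2)(2T-1).
\]
Together with $a_3(3h+3)=0$, this proves the lemma for odd $T$.
\end{proof}

We return to the real Jacobian. Fix $\ell$ BSs and $n$ users, and let
$\bm b_u\in\RR^\ell$ be the vector of coefficients $\beta_{ju}$ of user $u$.
For Hermitian matrices $\bm P_1,\dots,\bm P_\ell$, put
$\bm P(\bm b)=\sum_jb(j)\bm P_j$. The derivative of
$\sum_j\tr(\bm P_j\bm F_j)$ with respect to $\bm x_u$ in the direction $\bm z$ is
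$Q\,{\rm Re}(\bm z^\hm\bm P(\bm b_u)\bm x_u)$. The rank in question is therefore
$\ell T^2$ minus the real dimension of the space of Hermitian tuples with
$\bm P(\bm b_u)\bm x_u=\bm0$ for all $u$. For $\ell=1$, this dimension is
$((T-n)^+)^2$ for almost all $\bm x$.

For $\ell\ge2$, the complex kernel of the users $(\bm b_u,\bm x_u,\bm x_u^*)$ is
closed under Hermitian transposition. It is thus the complexification of this
real space. By Lemma~\ref{l:a}, the complex linear system has a minor of order
$\min\{n(2T-1),\ell T^2\}$ that is a nonzero polynomial in the
$(\bm b_u,\bm x_u,\bm y_u)$, and all larger minors vanish. The substitution
$\bm x_u=\bm s_u+{\rm i}\bm t_u$, $\bm y_u=\bm s_u-{\rm i}\bm t_u$ is an
invertible linear change of variables. So the minor is nonzero for almost all
real $(\bm b_u,\bm s_u,\bm t_u)$. Fubini's theorem and a finite union over the
sets of BSs and users complete the proof. \qed

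\end{document}
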